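\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\fkN}{\mathfrak N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\K}{\mathrm K}
\newcommand{\rmH}{\mathrm H}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
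\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Local rings with almost Gorenstein Rees algebras]{The local rings over which integrally closed ideals have almost Gorenstein Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a local ring of dimension at least two which is a homomorphic image of a Gorenstein local ring and whose residue class field is not $\FF_2$. The Rees algebras of all $\m$-primary integrally closed ideals are almost Gorenstein if and only if $R$ is a two-dimensional Cohen-Macaulay ring which is rational, in a sense that does not require normality. The conclusion then extends to integrally closed modules. It fails over every two-dimensional regular local ring with residue class field $\FF_2$, and for these rings we list all the exceptions.
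\end{abstract}

\maketitle

\section{Introduction}

Goto, Matsuoka, Taniguchi, and Yoshida \cite{GMTY1} proved that $\m$-primary integrally closed ideals have almost Gorenstein Rees algebras when $(R,\m)$ is a two-dimensional regular local ring with infinite residue class field. This paper determines how far their theorem extends.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Noetherian local ring with $\dim R\ge 2$ which is a homomorphic image of a Gorenstein local ring. Assume that $|k|>2$. Then the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item For every $\m$-primary integrally closed ideal $I$, the Rees algebra $\calR(I)$ is an almost Gorenstein graded ring.
\item For every such $I$, the localization of $\calR(I)$ at its graded maximal ideal is an almost Gorenstein local ring.
\item $R$ is Cohen-Macaulay of dimension two, and $\rmH^1(X,\calO_X)=(0)$ for the blow-up $X$ of every such $I$.
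\end{enumerate}
Under these conditions $\calR(M)$ is an almost Gorenstein graded ring for every integrally closed torsion-free $R$-module $M$ which is locally free of constant positive rank on the punctured spectrum.
\end{thm}

For excellent normal rings, Condition (3) says that $R$ is a two-dimensional rational singularity (\cite{L1}; compare also \cite{Re}). It holds for some non-normal rings as well (Example \ref{nonnormal}). In particular we obtain the following.

\begin{cor}\label{rational}
Let $(R,\m,k)$ be a two-dimensional regular local ring or, more generally, a two-dimensional rational singularity with a canonical module. If $|k|>2$, then $\calR(M)$ is an almost Gorenstein graded ring for every non-zero integrally closed torsion-free $R$-module $M$. This applies to the multi-Rees algebras $R[I_1t_1,\dots,I_rt_r]$ of non-zero integrally closed ideals.
\end{cor}

The hypothesis $|k|>2$ cannot be dropped. The next result covers the remaining regular rings, so that the question is settled for all two-dimensional regular local rings. An $\m$-primary ideal has \emph{order one} if it is not contained in $\m^2$.

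\begin{thm}\label{F2}
Let $(R,\m)$ be a two-dimensional regular local ring with residue class field $\FF_2$ and let $M$ be a non-free integrally closed torsion-free $R$-module. Let $I$ be the integral closure of $\Fitt_0(M^{**}/M)$, so that $I=M$ when $M$ is an $\m$-primary ideal. Then $\calR(M)$ fails to be almost Gorenstein, in the graded or equivalently in the local sense, if and only if $I=\p_1\p_2\cdots\p_n$, where
\begin{enumerate}[{\rm (i)}]
\item $\p_0=\m,\p_1,\dots,\p_n$ are distinct ideals of order one, and
\item for each $0\le i\le n$ and each ideal $\mathfrak q\subset\p_i$ of order one with $\ell_R(\p_i/\mathfrak q)=1$, the number of indices $j$ with $\p_j\subseteq\mathfrak q$ is even.
\end{enumerate}
\end{thm}

For instance, if $\m=(x,y)$, then $(y,x^3)(y+x^2,x^3)=(y^2+x^2y,x^3y,x^5)$ is an exception. We do not classify the exceptions over singular rings with residue class field $\FF_2$.

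Our proof of sufficiency retains the idea of \cite{GMTY1}: the initial component of the canonical module is integrally closed, so a joint reduction theorem of the kind found in \cite{Re,V} applies to it. Two further ingredients are needed. Theorem \ref{homog} shows that the sufficient condition of \cite[Theorem 2.3]{GMTY1}, suitably generalized, is also necessary. Theorem \ref{descent} shows that the almost Gorenstein property descends to every residue class field other than $\FF_2$.

Almost Gorenstein rings were introduced by Barucci and Fr\"oberg \cite{BF} for analytically unramified rings of dimension one. The general one-dimensional theory is due to Goto, Matsuoka, and Phuong \cite{GMP}, and the following definition to Goto, Takahashi, and Taniguchi. A non-zero module is called \emph{Ulrich} if it is Cohen-Macaulay and its multiplicity equals its minimal number of generators (\cite{BHU}).

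\begin{defn}[\cite{GTT}]
A Cohen-Macaulay local ring $A$ with canonical module $\K_A$ is \emph{almost Gorenstein} if there is an exact sequence $0\to A\to\K_A\to C\to0$ in which $C$ is zero or Ulrich. A Cohen-Macaulay graded ring $A=\bigoplus_{n\ge0}A_n$ with $A_0$ local, graded canonical module $\K_A$, and $\mathrm a$-invariant $a$ is an \emph{almost Gorenstein graded ring} if there is a graded exact sequence $0\to A\to\K_A(-a)\to C\to0$ in which $C$ is zero or Ulrich at the graded maximal ideal.
\end{defn}

The closest earlier results are these. For integrally closed modules over two-dimensional regular local rings with infinite residue class field, the \emph{local} almost Gorenstein property is in \cite[Section 2]{GMTY1}. The paper \cite{GMTY2} treats $p_g$-ideals of Gorenstein normal surface singularities over algebraically closed fields, and hence ideals of rational double points. It also treats powers of $\m$ in two-dimensional rational singularities and in regular local rings of any dimension. Contracted ideals are studied in \cite{GMTY3}, and the nearly Gorenstein property in \cite{EY}. Descent of the almost Gorenstein property is proved for infinite residue class fields in \cite[Theorem 3.9]{GTT}, and it is known to fail for three coordinate axes over $\FF_2$ (\cite[Remark 2.10]{GMP}, \cite[Remark 3.5]{GTT}). Over a base field, level almost Gorenstein algebras are analyzed in \cite[Section 10]{GTT}, and the graded and local properties are compared in \cite{E}.

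Section 2 gives criteria for Rees algebras of arbitrary modules, and Section 3 proves the descent theorem. Theorem \ref{main} and Corollary \ref{rational} are proved in Section 4, and Theorem \ref{F2} in Section 5.

Throughout, $(R,\m,k)$ is a homomorphic image of a Gorenstein local ring, $d=\dim R\ge2$, and $Q$ is the total ring of fractions of $R$. We denote by $M$ a finitely generated torsion-free $R$-module with $Q\otimes_RM\cong Q^r$, $r>0$. Its Rees algebra $\calR=\calR(M)$ is $\Sym(M)$ modulo $R$-torsion. It has dimension $d+r$ (\cite{SUV}) and graded maximal ideal $\fkM=\m\calR+\calR_+$. We call $M$ \emph{integrally closed} if it contains every element of $M^{**}\subseteq Q\otimes_RM$ which is integral over $\calR$. To \emph{enlarge $k$} means to pass to $R[Z]_{\m R[Z]}$, where $Z$ is an indeterminate.

\section{Almost Gorenstein property in level Rees algebras}

We first record what we need from \cite{GTT}.

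\begin{lem}[{\cite[2.2, 3.1, 3.7, 3.10]{GTT}}]\label{facts}
Let $(A,\n)$ be a Cohen-Macaulay local ring of dimension $n+1$ with canonical module. Let $f\in\K_A$ and $C=\K_A/Af$.
\begin{enumerate}[$(1)$]
\item The map $A\to\K_A$, $1\mapsto f$, is injective if and only if $\dim C\le n$. Then $C$ is zero or Cohen-Macaulay of dimension $n$.
\item If $\n C=(\xi_1,\dots,\xi_n)C$ for some $\xi_i\in\n$, then $C$ is zero or Ulrich of dimension $n$. The converse holds if $A/\n$ is infinite.
\item If $C$ is Ulrich of dimension $n$ and $A$ is not regular, then $f\notin\n\K_A$.
\item If $A$ is almost Gorenstein and $A/\n$ is infinite, then $A$ has an almost Gorenstein quotient by a regular sequence of length $n$.
\item The Ulrich property ascends and descends along flat local homomorphisms whose closed fiber is a field.
\end{enumerate}
\end{lem}

In this section \emph{we assume that $\calR$ is Cohen-Macaulay}. Then $Q\otimes_R\calR=Q[t_1,\dots,t_r]$ is Cohen-Macaulay, so $Q$ is Artinian. The module $\K_\calR$ is torsion-free over $R$, and $Q\otimes_R\K_\calR\cong\K_Q[t_1,\dots,t_r](-r)$. Hence $\mathrm a(\calR)=-r$. We set
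$$L=\K_\calR(r)\qquad\text{and}\qquad W=L_0,$$
and say that $\calR$ is \emph{level} if $L=\calR W$. Let $\calV$ be the finite set of height one primes of $\calR$ containing $\m$.

\begin{lem}\label{level}
If $R$ is Cohen-Macaulay of dimension two, then $\calR$ is level.
\end{lem}

\begin{proof}
We may assume that $k$ is infinite and that $R$ is a quotient of a regular local ring $\Lambda$, of dimension $v$ say. Since $\dim\calR/\m\calR\le r+1$, the ring $\calR$ is a finite graded module over $S=\Lambda[T_0,\dots,T_r]$, where $\deg T_i=1$. Its minimal graded $S$-free resolution $F_\bullet$ has length $v-1$. The degree zero part of $F_\bullet$ is the minimal $\Lambda$-free resolution of $R$, which has length $v-2$. So $F_{v-1}$ is generated in positive degrees. Therefore $\K_\calR$, being a quotient of $\Hom_S(F_{v-1},S(-r-1))$, is generated in degrees at most $r$.
\end{proof}

\begin{lem}\label{locgr}
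Suppose that $\calR$ is level and $\calR_\fkM$ is almost Gorenstein. Then there is $h\in W\setminus\m W$ such that $\calR\to L$, $1\mapsto h$, is injective with zero or Ulrich cokernel. In particular, $\calR$ is an almost Gorenstein graded ring.
\end{lem}

\begin{proof}
This is clear if $\calR$ is Gorenstein. Otherwise choose $f\in L_\fkM$ giving an embedding with Ulrich cokernel. Then $f\notin\fkM L_\fkM$. As $\calR$ is level, there is $h\in W\setminus\m W$ with $f-h\in\fkM L_\fkM$. To check the assertion for this $h$ we may enlarge $k$. After localizing at $\fkM$, we have
$$\fkM L=(\xi)L+\fkM f\subseteq(\xi)L+\fkM h+\fkM^2L$$
for a sequence $\xi$ of length $\dim\calR-1$. Nakayama's lemma and Lemma \ref{facts} finish the proof.
\end{proof}

\begin{thm}\label{homog}
Suppose that $\calR$ is level, and let $0\to\calR\to L\to C\to0$ be an exact sequence of graded modules with $C\ne(0)$. The following conditions are equivalent.
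\begin{enumerate}[$(1)$]
\item $C_\fkM$ is an Ulrich module.
\item $C_0$ is an Ulrich $R$-module of dimension $d-1$, and $\dim C/\m C\le r$.
\end{enumerate}
If $k$ is infinite, they are also equivalent to the following.
\begin{enumerate}
\item[$(3)$] $\fkM C=(x_1,\dots,x_{d-1},g_1,\dots,g_r)C$ for some $x_i\in\m$ and $g_j\in\calR_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k$ is infinite. We may also assume that $R$ is complete, since (3) depends only on the classes of the $x_i$ and $g_j$ modulo $\fkM^2$. The module $C$ is Cohen-Macaulay of dimension $d+r-1$ and is generated by $C_0$. For a graded Cohen-Macaulay $\calR$-module $D$ of codimension $i$ we write $D^\vee=\Ext^i_\calR(D,\K_\calR)$. Applying $\Hom_\calR(-,L)$ to the given sequence, we obtain
\begin{equation}\label{selfdual}
C^\vee\cong C(-r).
\end{equation}

$(3)\Rightarrow(1),(2)$. Condition (1) follows from Lemma \ref{facts}, and clearly $\dim C/\m C\le r$. The sequence $x,g$ is a system of parameters for $C$, so it is $C$-regular. We have $\m C_0=(x)C_0$ and, by Nakayama's lemma, $C_1=(g)C_0$. Hence $C_0=C/(g)C$ is Ulrich of dimension $d-1$.

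$(2)\Rightarrow(3)$. Choose the $x_i$ with $\m C_0=(x)C_0$, so that $\m C=(x)C$. Choose the $g_j$ so that $C/(\m,g)C$ has finite length. Then $x,g$ is a $C$-regular sequence, and $D=C/(g)C$ is a Cohen-Macaulay module which is finite over $R$. By \eqref{selfdual},
$$D^\vee\cong\bigl(C^\vee/(g)C^\vee\bigr)(r)\cong D.$$
But $D^\vee$ is the graded Matlis dual of $\bigoplus_{j\ge0}\rmH^{d-1}_\m(D_j)$, so it vanishes in positive degrees. Thus $D=D_0$, which gives (3).

$(1)\Rightarrow(3)$. Take a graded surjection $S=\Lambda[T_1,\dots,T_p]\to\calR$, where $\Lambda$ is a regular local ring of dimension $v$. Let $\fkN$ be the graded maximal ideal of $S$, and set $\alpha=v-d+1$ and $\beta=p-r$. The minimal graded $S$-free resolution $F_\bullet$ of $C$ has length $c=\alpha+\beta$. The module $F_0$ is generated in degree $0$, and by \eqref{selfdual} $F_c$ is generated in degree $\beta$.

Give $\gr_\fkN(S)=k[X_1,\dots,X_v,T_1,\dots,T_p]$ the bigrading with $\deg X_i=(1,0)$ and $\deg T_j=(0,1)$, and consider the bigraded module
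$$G=\gr_\fkN(C)=\bigoplus_{i,j\ge0}\m^iC_j/\m^{i+1}C_j.$$
By (1), $\fkN C_\fkN=(\xi)C_\fkN$ for a $C_\fkN$-regular sequence $\xi$. Hence $G$ is free over the polynomial ring on the initial forms of $\xi$, with a basis in degree zero. So $G$ is Cohen-Macaulay of codimension $c$ and has a linear resolution with respect to total degree. By \cite[Proposition 1.5]{HI}, when the associated graded module has a linear resolution, that resolution is the linear part of the minimal free resolution of the module. In the linear part of $F_\bullet$, a basis element of $F_i$ of degree $j$ has bidegree $(i-j,j)$. Thus the minimal resolution of $G$ begins in bidegree $(0,0)$ and ends in bidegree $(\alpha,\beta)$. Its dual is again a minimal resolution, so all its basis elements have bidegree in $[0,\alpha]\times[0,\beta]$.

Write the Hilbert series of $G$ as $N(s,t)/\bigl((1-s)^v(1-t)^p\bigr)$. We have shown that $\deg_sN\le\alpha$ and $\deg_tN\le\beta$. On the other hand $N\in(1-s,1-t)^{c}$. Indeed, passing to initial terms and taking a prime filtration, we may replace $G$ by a sum of shifted quotients of the polynomial ring by at least $c$ variables. Since $c=\alpha+\beta$, it follows that $N=\mu\,(1-s)^\alpha(1-t)^\beta$ with $\mu=\dim_kG_{(0,0)}$. The Hilbert series of $G$ is therefore
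$$\frac{\mu}{(1-s)^{d-1}(1-t)^r}.$$

Setting $t=0$ or $s=0$, we get $\dim G/(T)G=d-1$ and $\dim G/(X)G=r$. Choose systems of parameters $x_1,\dots,x_{d-1}$ of bidegree $(1,0)$ and $g_1,\dots,g_r$ of bidegree $(0,1)$ for these two modules. The module $G/(x,g)G$ is generated in bidegree $(0,0)$ and vanishes in bidegrees $(i,0)$ and $(0,i)$ for $i\gg0$, so it has finite length. Hence $x,g$ is $G$-regular, and $G/(x,g)G$ has constant Hilbert series $\mu$. Lifting $x,g$ to $\calR$ and using Nakayama's lemma, we obtain (3).
\end{proof}

In dimension two this gives a criterion for arbitrary modules.

\begin{cor}\label{criterion}
Let $R$ be Cohen-Macaulay of dimension two, with $k$ infinite. Then $\calR$ is almost Gorenstein, in the graded or equivalently in the local sense, if and only if
\begin{enumerate}[{\rm (a)}]
\item $\calR_P$ is Gorenstein for every $P\in\calV$, and
\item $\m W=xW+\m h$ for some $x\in\m$ and $h\in W$.
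\end{enumerate}
\end{cor}

\begin{proof}
The two senses agree by Lemmas \ref{level} and \ref{locgr}. For $h\in W$ and $C=L/\calR h$, the inequality $\dim C/\m C\le r$ means that $h$ generates $L_P$ for every $P\in\calV$.

If $\calR$ is almost Gorenstein, take $h$ as in Lemma \ref{locgr}. If $C=(0)$, then (a) and (b) are clear. Otherwise Theorem \ref{homog} gives (a) and $\m W\subseteq xW+Rh$. The latter implies (b), as $h\notin\m W$.

Conversely, assume (a) and (b) and fix $x$. The equality in (b) defines a non-empty Zariski open set of classes $h\in W/\m W$. For $P\in\calV$, the classes which fail to generate $L_P\cong\calR_P$ form a proper subspace. So we may assume that $h$ generates every $L_P$, $P\in\calV$. Since $\dim W/Rh\le1$, we have $Q\otimes_RC=(0)$, whence $\calR\to L$ is injective by Lemma \ref{facts}. As $W$ is torsion-free and $R$ has depth two, $W/Rh$ is zero or has positive depth. Thus it is zero or Ulrich of dimension one, and Theorem \ref{homog} applies.
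\end{proof}

The next consequence was known for $I=\m$ in a regular local ring (\cite{GMTY2}).

\begin{cor}\label{powers}
Suppose that $d\ge3$, and let $I$ be an $\m$-primary ideal such that $\calR(I)$ is Cohen-Macaulay. Then for all $n\gg0$ the ring $\calR(I^n)$ is not almost Gorenstein at its graded maximal ideal.
\end{cor}

\begin{proof}
Since $\calR(I)$ is unmixed, $I$ contains a non-zerodivisor and has rank one. Write $\K_{\calR(I)}=\bigoplus_{j\ge1}\omega_jt^j$ with $\omega_j\subseteq\K_Q$, and let $n$ exceed the degrees of its generators. Canonical modules commute with Veronese subrings (\cite{GW}), so $\calR=\calR(I^n)$ is level with $W=\omega_n=I\omega_{n-1}$. If $W\cong R$, then $I$ is invertible, which is impossible. So $\calR$ is not Gorenstein.

Suppose that $\calR_\fkM$ is almost Gorenstein, and enlarge $k$. By Lemma \ref{locgr} and Theorem \ref{homog} there are $h\in W$ and $g\in I^n$ such that $\dim W/Rh=d-1$ and $I^nW=gW+I^nh$. The last equality shows that $W/(gW+Rh)$ has finite length. Hence $d-1\le1$, a contradiction.
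\end{proof}

\section{Descent to finite residue class fields}

\begin{lem}\label{linear}
Let $k'/k$ be a field extension, $V$ a finite-dimensional $k$-vector space, and $\phi_1,\dots,\phi_s$ linearly independent $k'$-linear forms on $k'\otimes_kV$. Then there is $h\in V$ with $\phi_i(h)\ne0$ for all $i$. If $|k|>2$ and $\phi_0$ is any further non-zero form, we can also achieve $\phi_0(h)\ne0$.
\end{lem}

\begin{proof}
Let $\{c_j\}$ be a $k$-basis of $k'$ and write $\phi_i=\sum_jc_j\lambda_{ij}$ with $\lambda_{ij}\in\Hom_k(V,k)$. For $h\in V$ we have $\phi_i(h)\neq0$ as soon as $\lambda_{ij}(h)\ne0$ for some $j$. Expanding $\phi_1\wedge\dots\wedge\phi_s\ne0$, we find linearly independent forms $\lambda_{1j_1},\dots,\lambda_{sj_s}$. Take them as the first $s$ coordinates on $V$. Every element of $(k^\times)^s\times k^{\dim V-s}$ then has the first property. If $|k|>2$, this set spans $V$, so $\phi_0$ does not vanish identically on it.
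\end{proof}

\begin{thm}\label{descent}
Let $(A,\n,k)$ be a Cohen-Macaulay local ring with canonical module, and let $A\to(A',\n',k')$ be a flat local homomorphism with $\n'=\n A'$. If $A'$ is almost Gorenstein and $|k|>2$, then $A$ is almost Gorenstein.
\end{thm}

\begin{proof}
We may assume that $k'$ is infinite and $A'$ is not Gorenstein. Then $\dim A'>0$. Choose a regular sequence $\xi$ in $A'$ such that $D=A'/(\xi)$ is almost Gorenstein of dimension one, and let $\fka$ be its maximal ideal. By Lemma \ref{facts} we may identify $D\otimes_A\K_A$ with a fractional ideal $K\supseteq D$ such that $\fka K=\fka$. Set $B=\fka:\fka$. As $D$ is not a discrete valuation ring,
$$B=D:\fka=K:\fka K=K:\fka.$$
By duality $\ell_D(B/K)=1$ and $K:B=\fka$. So $H=K/\fka$ is a hyperplane of the finite $k'$-algebra $\overline B=B/\fka$ which contains $1$ and contains no non-zero ideal. Moreover $H=k'\otimes_kV$, where $V=\K_A/\n\K_A$.

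Let $P_0,\dots,P_s$ be the maximal ideals of $\overline B$. For each $i$ choose a $k'$-linear form on $\overline B/P_i$ taking $1$ to $1$, and let $\phi_i\ne0$ be the induced form on $H$. If $s>0$, the ideal $P_1\cap\dots\cap P_s$ is non-zero, so together with $H$ it spans $\overline B$. Hence $H\to\prod_{i=1}^s\overline B/P_i$ is surjective, and $\phi_1,\dots,\phi_s$ are linearly independent.

By Lemma \ref{linear} there is $h\in\K_A$ whose image lies in no $P_i$, and is thus a unit of $B$. Then $\fka h=\fka=\fka K$. So $C'=A'\otimes_A(\K_A/Ah)$ satisfies $\n'C'=(\xi)C'$, and $A$ is almost Gorenstein by Lemma \ref{facts}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U=\Spec R\setminus\{\m\}$. For a blow-up $X$ of an $\m$-primary ideal and a torsion-free $R$-module $N$, we write $N\calO_X$ for the pull-back of $N$ modulo $R$-torsion. In the next two statements, $R$ is Cohen-Macaulay of dimension two, and $M$ is integrally closed and locally free on $U$. They extend results of Lipman \cite{L1} on ideals of rational singularities and of Katz and Kodiyalam \cite{KK} on modules over regular rings.

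\begin{lem}\label{CM}
Let $X$ be the blow-up of an $\m$-primary ideal. Suppose that $\rmH^1(X,\calO_X)=(0)$ and that $\calM=M\calO_X$ is locally free. Then $\calR=\rmH^0(X,\Sym\calM)$, $\rmH^1(X,\Sym\calM)=(0)$, and $\calR$ is Cohen-Macaulay.
\end{lem}

\begin{proof}
Set $A=\rmH^0(X,\Sym\calM)\supseteq\calR$. We claim that $A$ is generated by $A_1$ as an $R$-algebra and is a finite $\calR$-module of depth at least $r+2$. For this claim and for the vanishing of $\rmH^1$ we may enlarge $k$.

The closed fiber $E$ of $X$ has dimension one, so $r+1$ general elements of $M$ generate $\calM$. We get an exact sequence $0\to\calD\to\calO_X^{r+1}\to\calM\to0$ with $\calD$ invertible. With $S=R[T_0,\dots,T_r]$ it gives the exact sequence
$$0\to\calD\otimes_RS(-1)\to\calO_X\otimes_RS\to\Sym\calM\to0.$$
We have $\rmH^0(X,\calO_X)=\rmH^0(U,\calO_U)=R$, and $\rmH^2(X,-)$ vanishes on quasi-coherent sheaves. Hence $\rmH^1(X,\Sym\calM)=(0)$, and
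$$S\to A\to\rmH^1(X,\calD)\otimes_RS(-1)\to0$$
is exact. So $A$ is generated over $S$ by $1$ and $A_1$.

Furthermore $\rmH^i_E(\calO_X)=(0)$ for $i\le1$ and $\rmH^0_E(\calM)=(0)$, whence $\rmH^i_E(\calD)=(0)$ for $i\le1$. Consider the distinguished triangle
$$\mathbf R\Gamma(X,\calD)\otimes_RS(-1)\to S\to A\to.$$
Since $\mathbf R\Gamma_\m\mathbf R\Gamma(X,\calD)=\mathbf R\Gamma_E(\calD)$, the local cohomology of the first two terms with respect to $\m S+S_+$ vanishes in cohomological degrees below $2+(r+1)$. Therefore $A$ has depth at least $r+2$, proving the claim.

Now $A_1\subseteq\rmH^0(U,\widetilde M)=M^{**}$, and $A_1$ is integral over $\calR$. Thus $A_1=M$ and $A=\calR$.
\end{proof}

\begin{prop}\label{DVR}
If $R$ satisfies Condition $(3)$ of Theorem \ref{main}, then $\calR$ is Cohen-Macaulay and $\calR_P$ is a discrete valuation ring for every $P\in\calV$.
\end{prop}

\begin{proof}
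Let $\fkb=\m\cdot\Fitt_r(M)$ and let $Y$ be its blow-up. Since $\Fitt_r(M)\calO_Y$ is invertible, $M\calO_Y$ is locally free by Cramer's rule. The blow-up $X_e$ of the integral closure $\overline{\fkb^e}$ is finite over $Y$, and Lemma \ref{CM} applies to it for each $e\ge1$. In particular $\calR$ is Cohen-Macaulay. For $a\in\fkb$, the integral closure of $R[\fkb/a]$ in $R_a$ is the increasing union of the rings $R[\overline{\fkb^e}/a^e]$. So the integral closure of $\calO_Y$ in the direct image of $\calO_U$ is the increasing union of the direct images of the $\calO_{X_e}$.

Let $z\in\widetilde\calR=\rmH^0(U,\Sym\widetilde M)$ be integral over $\calR$. Cover $Y$ by finitely many affine open sets $V$ on which $M\calO_Y$ is free. On $V\cap U$ the element $z$ is a polynomial in $r$ variables. It is integral over the polynomial ring over $\calO_Y(V)$, so its coefficients are integral over $\calO_Y(V)$. Hence for $e\gg0$ we have $z\in\rmH^0(X_e,\Sym(M\calO_{X_e}))=\calR$.

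Thus $\calR$ is integrally closed in $\widetilde\calR$, which is the ring of regular functions on $\Spec\calR\setminus\mathrm V(\m\calR)$. Localizing at $P\in\calV$, we see that the one-dimensional Cohen-Macaulay ring $\calR_P$ is integrally closed in its total ring of fractions. So it is a discrete valuation ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is clear.

\smallskip
\emph{Condition $(3)$ implies the last assertion, and hence $(1)$.} Let $X$ be the blow-up of $\m$ and $E$ its closed fiber. Proposition \ref{DVR}, applied to $M$ and to $\m$, gives the following: $\calR$ is Cohen-Macaulay, and the rings $\calR_P$ $(P\in\calV)$ and $\calO_{X,\eta}$ ($\eta$ a generic point of $E$) are discrete valuation rings. Also $\rmH^1(X,\calO_X)=(0)$. These properties persist when $k$ is enlarged, and they are all that we use. By Theorem \ref{descent} and Lemmas \ref{level} and \ref{locgr}, we may therefore assume that $k$ is infinite. It remains to verify Condition (b) of Corollary \ref{criterion}.

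Set $\calN=\m\calO_X$ and $\calW=W\calO_X$. Clearly $\rmH^0(X,\calN)=\m$. We claim that $\rmH^0(X,\calW)=W$. A section $w\in Q\otimes_RW$ of $\calW$ satisfies $\m^nw\subseteq\m^nW$ for $n\gg0$. For every height one prime $P$ of $\calR$ the ideal $\m\calR_P$ is generated by a non-zerodivisor, so $w\in L_P$. As $L$ is a maximal Cohen-Macaulay module, all associated primes of $(Q\otimes_RL)/L$ have height one. Thus $w\in L_0=W$, as claimed.

For a generic point $\eta$ of $E$, the fraction field of $\calO_{X,\eta}$ is $R_\p$ for a minimal prime $\p$ of $R$, and $W_\p\cong\K_{R_\p}\cong R_\p$. So $\calW_\eta$ is free of rank one. Hence for general $h\in W$ the map $h:\calO_X\to\calW$ is an isomorphism at all but finitely many points of $E$. For general $x\in\m$ the map $x:\calO_X\to\calN$ is an isomorphism at the remaining points. The tensor product
$$0\to\calO_X\to\calN\oplus\calW\to\calN\otimes\calW\to0$$
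of these two complexes is therefore exact along $E$, and so everywhere. Since $\rmH^1(X,\calO_X)=(0)$, we obtain
$$\m W\subseteq\rmH^0(X,\calN\otimes\calW)=\m h+xW,$$
which is (b).

\smallskip
$(2)\Rightarrow(3)$. We use two known facts about an $\m$-primary ideal $I$ of a Noetherian local ring such that $\calR(I)$ is Cohen-Macaulay.
\begin{enumerate}[(A)]
\item The blow-up $X$ of $I$ satisfies $\rmH^0(X,\calO_X)=R$ and $\rmH^i(X,\calO_X)=(0)$ for $i>0$ (\cite[Theorem 4.1]{L2}).
\item $I^d\subseteq\mathfrak q$ for every parameter ideal $\mathfrak q$ which is a reduction of $I$. Indeed, the local cohomology of $\gr_I(R)$ vanishes in non-negative degrees (\cite[Theorem 1.1]{TI}), so its regularity is at most $d-1$, and the regularity bounds the reduction number (\cite[Proposition 3.2]{Tr}).
\end{enumerate}

We first show that the completion $\widehat R$ is reduced. It is unmixed, because $\calR(\m\widehat R)$ is Cohen-Macaulay. Hence $\rmH^d_\m(\widehat R)$ is a faithful $\widehat R$-module. Let $N$ be the nilradical of $\widehat R$ and $x_1,\dots,x_d$ a system of parameters of $R$. Given $c\ge1$, set $n=dc$, $\mathfrak q=(x_1^n,\dots,x_d^n)$, and $I=\overline{\mathfrak q}$. The ideal $I\widehat R$ is integrally closed (\cite[Lemma 9.1.1]{SH}), so it contains $N$ as well as $(x_1,\dots,x_d)^n$. Since $d(n-c)=n(d-1)$, fact (B) gives
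$$N\cdot(x_1\cdots x_d)^{n-c}\subseteq I^d\widehat R\subseteq(x_1^n,\dots,x_d^n)\widehat R.$$
So $N$ annihilates the \v Cech class of $(x_1\cdots x_d)^{-c}$. These classes generate $\rmH^d_\m(\widehat R)$, whence $N=(0)$.

By Rees's theorem on analytically unramified rings (\cite[Section 9.2]{SH}), the ring $\bigoplus_{n\ge0}\overline{\m^n}$ is finite over $\calR(\m)$. Hence for some $e$ all powers of $I=\overline{\m^e}$ are integrally closed. Corollary \ref{powers} now forces $d=2$.

Finally, let $X$ be the blow-up of this $I$. The ring $\rmH^0(U,\calO_U)$ is finite over $R$, because $\widehat R$ is unmixed of dimension two. Each chart $R[I/a]$ is integrally closed in $R_a$, so $\rmH^0(U,\calO_U)=\rmH^0(X,\calO_X)=R$ by (A). Thus $R$ is Cohen-Macaulay. The vanishing required in (3) also follows from (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Over a rational singularity, products of integrally closed ideals are integrally closed, and $\rmH^1(X,\calO_X)=(0)$ for every normal $X$ proper and birational over $\Spec R$ (\cite[Theorem 7.1 and Proposition 1.2]{L1}). So Condition (3) holds. As $R$ is normal, torsion-free modules are locally free on $U$. For the last assertion take $M=I_1\oplus\dots\oplus I_r$, which is integrally closed, as one sees by projecting to the summands.
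\end{proof}

\begin{ex}\label{nonnormal}
The ring $R=k[[x,y,z]]/(xy)$ satisfies Condition (3).
\end{ex}

\begin{proof}
Let $I$ be $\m$-primary and integrally closed, and set $X=\operatorname{Proj}\bigoplus_n\overline{I^n}$. Its normalization $\nu:X_1\sqcup X_2\to X$ consists of the normalized blow-ups of $I$ on the two planes. Let $\Gamma\cong\Spec k[[z]]$ be the strict transform of their common line. Since $\calO_X$ is integrally closed in the direct image of $\calO_U$, the sequence
$$0\to\calO_X\to\nu_*\calO_{X_1}\oplus\nu_*\calO_{X_2}\to\calO_\Gamma\to0$$
is exact, the last map being the difference of the restrictions. This map is surjective on global sections and $\rmH^1(X_i,\calO_{X_i})=(0)$, so $\rmH^1(X,\calO_X)=(0)$. By Lemma \ref{CM}, $I^n=\rmH^0(X,I^n\calO_X)$ for all $n$. Hence $X$ is the blow-up of $I$.
\end{proof}

\section{The Rees algebras over regular local rings with residue class field $\FF_2$}

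Let $R$, $M$, and $I$ be as in Theorem \ref{F2}. We begin by recalling the theory of infinitely near points (\cite{L1,L3}).

Let $X$ be obtained by successively blowing up the base points of $I$, the first of which is the closed point $o$ of $\Spec R$. Each base point $p$ gives a curve $E_p\cong\mathbb P^1_{k(p)}$ on $X$ and a simple integrally closed ideal $\p_p$. Zariski's factorization reads $I=\prod_p\p_p^{\rho_p}$, where $\rho_p$ is the degree of $I\calO_X$ on $E_p$ over $k(p)$. We have $\rho_p>0$ when $p$ is a maximal base point. The degree of $\omega_X$ on $E_p$ is $\pi_p-1$, where $\pi_p=\sum[k(q):k(p)]$, summed over the base points $q$ proximate to $p$. We call $p$ \emph{rational} if $k(p)=\FF_2$.

Let $T_p=\bigcup_{q\ge p}E_q$ be the reduced fiber over $p$, a curve over $k(p)$, and set $E=T_o$. The \emph{successors} of $p$ are the base points $q_1,\dots,q_c$ in its first neighborhood. The curve $T_p$ is the union of $E_p$ and the disjoint curves $T_{q_i}$. Each $T_{q_i}$ meets $E_p$ in a single reduced point $z_i$ with residue field $k(q_i)$. Set $\delta_p=\sum_i[k(q_i):k(p)]$. Then $\delta_p\le\pi_p$, with equality exactly when every base point proximate to $p$ is a successor. In that case $E_{q_i}$ is the only component of $T_{q_i}$ through $z_i$.

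Set $\calL=\omega_X\otimes I\calO_X$. Its degree on $E_p$ is $\rho_p+\pi_p-1\ge0$, so it is generated by global sections (\cite[Theorem 12.1]{L1}). A section of $\calL|_{T_p}$ is called \emph{good} if it is not identically zero on any $E_q\subseteq T_p$ with $\rho_q>0$.

\begin{prop}\label{translate}
The ring $\calR$ is almost Gorenstein, in either sense, if and only if $\calL|_E$ has a good section which is not identically zero on $E_o$.
\end{prop}

\begin{proof}
Since $\Fitt_0(M^{**}/M)\calO_X=I\calO_X$ is invertible, $\calM=M\calO_X$ is locally free with $\det\calM=I\calO_X$. Let $Y=\Spec_X(\Sym\calM)$. The morphism $Y\to\Spec\calR$ is proper and birational, and $\mathbf R\Gamma(Y,\calO_Y)=\calR$ by Lemma \ref{CM}. By duality
$$\K_\calR=\rmH^0(Y,\omega_Y)=\rmH^0(X,\calL\otimes\Sym\calM)(-r),$$
so $W=\rmH^0(X,\calL)$. By Proposition \ref{DVR}, the primes $P\in\calV$ correspond to those divisors $Y|_{E_p}$ which are not contracted. The top self-intersection number of $\calO(1)$ on $\mathbb P(\calM|_{E_p})$ is $\rho_p$, so these are the divisors with $\rho_p>0$. Thus $h\in W$ generates $L_P$ for all $P\in\calV$ if and only if $h|_E$ is good.

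The module $W$ is isomorphic to an integrally closed ideal $J$ containing $I$, with $\calL\cong J\calO_X$; it is the adjoint of $I$ (\cite{L4}). Writing $\operatorname{ord}$ for the $\m$-adic order, we have $\mu_R(J)=\operatorname{ord}(J)+1$ (\cite[Chapter 14]{SH}). For $h\in J\setminus\m J$, the module $J/(h)$ therefore has $\operatorname{ord}(J)$ generators and multiplicity $\operatorname{ord}(h)$. So it is zero or Ulrich exactly when $\operatorname{ord}(h)=\operatorname{ord}(J)$, that is, when $h|_{E_o}\ne0$. This last condition itself implies $h\notin\m J$.

Finally, $\rmH^0(E,\calO_E)=k$ gives $\rmH^1(X,\calO_X(-E))=(0)$. As $\calL$ is generated by global sections, we get $\rmH^1(X,\calL(-E))=(0)$, so $W\to\rmH^0(E,\calL|_E)$ is surjective. The assertion now follows from Lemmas \ref{level} and \ref{locgr} and Theorem \ref{homog}.
\end{proof}

\begin{lem}\label{exist}
Every $T_p$ carries a good section. If $p$ is not rational and $z\in T_p$ has residue field $k(p)$, then every non-zero element of the fiber $\calL\otimes k(z)$ is the value of a good section on $T_p$.
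\end{lem}

\begin{proof}
Let $T$ be the base change of $T_p$ to an algebraic closure of $k(p)$. It is a tree of projective lines. Let $\Delta$ be a divisor on $T$ consisting of one smooth point above each $E_q\subseteq T_p$ with $\rho_q>0$. The sheaf $(I\calO_X)|_T(-\Delta)$ has non-negative degree on every component, so it is generated by global sections. From $\rmH^1(X,\omega_X)=(0)$ we get $\rmH^1(T,\omega_X|_T)=(0)$, and hence $\rmH^1(T,\calL|_T(-\Delta))=(0)$. So the evaluations at the points of $\Delta$ are linearly independent forms on $\rmH^0(T,\calL|_T)$. Evaluation at $z$ is a non-zero form. Apply Lemma \ref{linear} over $k(p)$, and then multiply the section by elements of $k(p)^\times$.
\end{proof}

Set $n_p=\sum_{q\ge p}\rho_q$. By descending induction, we call $p$ \emph{rigid} if the following hold: $p$ is rational, $\pi_p=\delta_p$, all successors of $p$ are rigid, and either $\rho_p=0$, or $\rho_p=1$ and $n_q$ is even for every successor $q$. At an $\FF_2$-point, the fiber of $\calL$ is canonically $\FF_2$.

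\begin{lem}\label{rigid}
Let $p$ be rational and let $z$ be an $\FF_2$-point of $E_p$ different from $z_1,\dots,z_c$. If $p$ is rigid, every good section on $T_p$ takes the value $n_p\bmod 2$ at $z$. Otherwise both values are taken by good sections.
\end{lem}

\begin{proof}
We use descending induction and omit the subscript $p$ from $\rho,\pi,\delta$. A good section on $T_p$ consists of good sections $s_i$ on the $T_{q_i}$, which exist by Lemma \ref{exist}, and a section $s$ on $E_p$ with $s(z_i)=s_i(z_i)$, subject to $s\ne0$ if $\rho>0$. The space $\rmH^0(E_p,\calL|_{E_p})$ has dimension $\rho+\pi\ge\delta$. Since $E_p\cong\mathbb P^1$, the restriction map to any finite subscheme has maximal rank. The subscheme $\{z,z_1,\dots,z_c\}$ has degree $\delta+1$.

\emph{Case 1: $\rho+\pi\ge\delta+2$, or $\rho=0$ and $\pi=\delta+1$.} We can prescribe the values of $s$ at $z,z_1,\dots,z_c$ arbitrarily, and in the first alternative we can do so with $s\ne0$. Both values occur, and $p$ is not rigid.

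\emph{Case 2: $\rho=1$ and $\pi=\delta$.} Any values at $z,z_1,\dots,z_c$ determine a unique $s$. So the value $1$ occurs, and the value $0$ occurs if and only if some $s_i(z_i)$ can be non-zero. By Lemma \ref{exist} and induction, this is impossible exactly when every $q_i$ is rigid with $n_{q_i}$ even, that is, when $p$ is rigid. In that case $n_p$ is odd.

\emph{Case 3: $\rho=0$ and $\pi=\delta$.} Any values at $z_1,\dots,z_c$ determine a unique $s$, and $s(z)=\sum_i\lambda_i(s_i(z_i))$ for $\FF_2$-linear forms $\lambda_i$ on $\calL\otimes k(z_i)$. Each $\lambda_i$ is non-zero, because $\calL|_{E_p}(-\sum_{j\ne i}z_j)$ has non-negative degree. If all $q_i$ are rigid, then $p$ is rigid and $s(z)\equiv\sum_in_{q_i}=n_p$. If some $q_i$ is rational but not rigid, both values occur by induction. If some $q_i$ is not rational, then $\lambda_i$ takes both values on non-zero elements, so both values occur by Lemma \ref{exist}.
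\end{proof}

\begin{proof}[Proof of Theorem \ref{F2}]
We apply Proposition \ref{translate}. Let $q_1,\dots,q_c$ be the successors of $o$, and choose good sections $s_i$ on the $T_{q_i}$. If $\rho_o+\pi_o>\delta_o$, they extend by a non-zero section on $E_o$, and $\calR$ is almost Gorenstein. Otherwise $\rho_o=0$ and $\pi_o=\delta_o$. The extension to $E_o$ is then unique, and it is non-zero if and only if some $s_i(z_i)\ne0$. By Lemmas \ref{exist} and \ref{rigid}, this cannot be achieved exactly when every $q_i$ is rigid with $n_{q_i}$ even.

Unwinding the definition of rigidity, we find that $\calR$ is not almost Gorenstein if and only if the following three conditions hold.
\begin{enumerate}[(a)]
\item Every base point is rational and is proximate to no point other than its immediate predecessor.
\item $\rho_o=0$, and $\rho_p\le1$ for all $p$.
\item $n_q$ is even whenever $q$ is a successor of $o$ or of a point $p$ with $\rho_p=1$.
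\end{enumerate}
By the proximity relations, (a) says that all simple factors of $I$ have order one. So (a) and (b) together are Condition (i). For points whose ideals have order one, $q\ge p$ means $\p_q\subseteq\p_p$, and $q$ lies in the first neighborhood of $p$ when moreover $\ell_R(\p_p/\p_q)=1$. Hence (c) is Condition (ii).
\end{proof}

\end{document}
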